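\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\oo}{\omega}
\newcommand{\ddd}{\overrightarrow{\Delta}}
\newcommand{\tm}{\Lambda^1T^*M}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\supp}{\operatorname{supp}}

\title{\textbf{A short proof of the boundedness of Riesz transforms of the Hodge-de Rham Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent Consider a complete non-compact Riemannian manifold with the doubling volume property and a Gaussian upper bound for the heat kernel on functions. Magniez proved that, when the negative part of the Ricci curvature is $\epsilon$-sub-critical, the Riesz transforms $d^*(\ddd)^{-\frac12}$ and $d(\ddd)^{-\frac12}$ on $1$-forms are bounded on $L^p$ for $p\in(p_0',2]$, with an explicit $p_0>2$. We give a short proof of this theorem, with the same $p_0$, in which the heat semigroup on forms does not appear. The proof combines two inequalities. One is a local $L^q$ estimate, given by finitely many steps of Moser's iteration. The other is a weighted $L^2$ estimate, given by the finite speed of propagation and the spectral theorem. We use neither $L^p$-$L^q$ off-diagonal estimates nor any extrapolation theorem for singular integrals.

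\section{Introduction and main results}

Throughout, $(M,g)$ is a connected, complete and non-compact Riemannian manifold, with distance $\rho$ and measure $\mu$. We put $v(x,r)=\mu(B(x,r))$, and write $p_t(x,y)$ for the heat kernel of the non-negative Laplace-Beltrami operator $\Delta$. Our first two hypotheses are the doubling volume property
\begin{equation}\tag{D}\label{D}
v(x,\lambda r)\le C\lambda^Dv(x,r),\quad \forall x\in M,\ \forall r>0,\ \forall\lambda\ge1,
\end{equation}
and the Gaussian upper bound
\begin{equation}\tag{G}\label{G}
p_t(x,y)\le\frac{C}{v(x,\sqrt t)}\exp\Big(-c\frac{\rho^2(x,y)}{t}\Big),\quad\forall t>0,\ \forall x,y\in M.
\end{equation}

\medskip

\noindent Coulhon and Duong \cite{CD1} showed that (\ref{D}) and (\ref{G}) make the Riesz transform $d(\Delta)^{-\frac12}$ bounded on $L^p$ for $1<p\le2$, and that they do not suffice for $p>2$. Bakry \cite{Ba} had obtained all $p\in(1,\infty)$ under non-negative Ricci curvature. Coulhon and Duong \cite{CD2}, Sikora \cite{Si} and Devyver \cite{De} reached $p>2$ by duality, through heat kernel bounds for the Hodge-de Rham Laplacian $\ddd=d^*d+dd^*$ on $1$-forms.

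\medskip

\noindent In 2014, Magniez \cite{Ma} replaced these kernel bounds by an inequality between quadratic forms. Split the Ricci curvature into its positive and negative parts, so that Bochner's formula reads $\ddd=H-R_-$ with $H=\nabla^*\nabla+R_+$. One calls $R_-$ $\epsilon$-sub-critical, where $\epsilon\in[0,1)$, when
\begin{equation}\tag{S-C}\label{SC}
(R_-\oo,\oo)\le\epsilon\,(H\oo,\oo),\quad\forall\oo\in\mathcal C_0^\infty(\tm).
\end{equation}
Set
\[
p_0=\frac{2D}{(D-2)(1-\sqrt{1-\epsilon})}\ \text{ if $D>2$ and $\epsilon>0$},\qquad p_0=+\infty\ \text{ otherwise},
\]
and let $p_0'$ be the conjugate exponent. The purpose of this article is to give a simpler proof of the main theorem of \cite{Ma}.

\begin{thm}[Magniez]\label{main}
Under (\ref{D}), (\ref{G}) and (\ref{SC}), the operators
\[
d^*(\ddd)^{-\frac12}:L^p(\tm)\to L^p(M),\qquad d(\ddd)^{-\frac12}:L^p(\tm)\to L^p(\Lambda^2T^*M)
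\]
are bounded for every $p\in(p_0',2]$.
\end{thm}

\noindent Our proof covers $\nabla(\ddd)^{-\frac12}$ at the same time. As in \cite{Ma}, the theorem has a consequence for functions.

\begin{cor}\label{cor}
Under the same hypotheses, $d(\Delta)^{-\frac12}:L^p(M)\to L^p(\tm)$ is bounded for every $p\in(1,p_0)$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor}]
The range $p\le2$ is the result of \cite{CD1} quoted above (see also Remark \ref{degrees}). For $2<p<p_0$, use Theorem \ref{main} and duality: since $d\Delta=\ddd d$, the operators $d(\Delta)^{-\frac12}$ and $d^*(\ddd)^{-\frac12}$ are adjoint to each other.
\end{proof}

\noindent The proof in \cite{Ma} follows the scheme of Assaad and Ouhabaz \cite{AO}. It shows that $e^{-t\ddd}$ is contractive on an interval of $L^p$ spaces, and enlarges this interval by interpolation and analyticity. It then derives $L^p$-$L^q$ off-diagonal estimates for the semigroup and $L^p$-$L^2$ ones for its derivatives, and concludes with the criterion of Blunck and Kunstmann \cite{BK}. Chen, Magniez and Ouhabaz \cite{CMO} later treated $d^*(\ddd)^{-\frac12}$ through Hardy spaces, starting from the off-diagonal estimates of \cite{Ma}.

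\medskip

\noindent In 2026, Ouyang, Spector and Stockdale \cite{OSS} introduced an obstacle decomposition for the Euclidean Riesz transform. With this method, Chen, Jiang, Li and Li \cite{CJLL} proved that $d(\Delta)^{-\frac12}$ is of weak type $(1,1)$ on every complete manifold, and Ouhabaz \cite{Ou} treated elliptic and magnetic Schr\"odinger operators. For $p>2$, Chen, Duong, Li and Yan \cite{CDLY} deduced boundedness from the pointwise bound $|de^{-t\Delta}f|^2\le Ce^{-t\Delta}|df|^2$, and He \cite{He} obtained estimates with a lower order term determined by the curvature. As far as we know, these results do not contain Theorem \ref{main}.

\medskip

\noindent Here is our argument. Let $T$ be one of the Riesz transforms, let $\Omega$ be a level set of the maximal function of $|f|^p$, and let $\delta$ be the distance to $M\setminus\Omega$. By duality, the weak type $(p,p)$ of $T$ reduces to a bound for $\int_\Omega|f||\oo|\,d\mu$, where $\oo=T^*F$ and $F$ vanishes on $\Omega$. For such forms we prove
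\[
\|\delta^{2j}\ddd^j\oo\|_{L^2(\Omega)}\le C_j\|F\|_2,\qquad j=0,1,2,\dots
\]
This handles all scales at once, so that there are no tails to sum over annuli. A local elliptic estimate turns it into a bound for the $L^{p'}$ averages of $\oo$, and H\"older's inequality ends the proof.

\medskip

\noindent Several ingredients come from earlier work. The iteration is Moser's \cite{Mo}. The test form $|\oo|^{s-2}\oo$, and the restriction on $s$ that it produces, appear in \cite{LS,AO,Ma}. Local estimates for solutions were applied to Riesz transforms by Shen \cite{Sh} and by Bernicot and Frey \cite{BF}. Sikora \cite{Si}, in the closest precedent to Section \ref{s4}, combined the finite speed of propagation with the locality of $d$ and $d^*$; he assumes kernel bounds on forms and estimates the tails in $L^1$. Estimating the bad part of $f$ in $L^2$, with orthogonality between scales, is a device from the theory of Bochner-Riesz means, see \cite{Fe,COSY}. Our formulation was also suggested by \cite{OSS,CJLL}, where one discards a term $\Delta^{\frac12}u$ with $u$ supported in the exceptional set. What we add is the weighted inequality above and the way it is paired with the local estimate.

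\medskip

\noindent Section \ref{s2} collects notation and classical facts. Section \ref{s3} contains the local estimate. In Section \ref{s4} we prove the weighted inequality and then Theorem \ref{main}. No result of \cite{Ma} is used.

\section{Preliminaries}\label{s2}

We write $(\cdot,\cdot)$ for the $L^2$ inner product and $\chi_E$ for the indicator function of $E$. For a ball $B=B(x,r)$, we put $kB=B(x,kr)$ and
\[
\|\oo\|_{s,B}=\Big(\frac1{\mu(B)}\int_B|\oo|^sd\mu\Big)^{\frac1s},
\]
a quantity which is non-decreasing in $s$. Constants $C$ depend only on the exponents and on the constants in (\ref{D}), (\ref{G}) and (\ref{SC}).

\medskip

\noindent The volume of $M$ is infinite. Indeed, for $R\ge1$ choose $y$ with $\rho(x,y)=2R$. Then (\ref{D}) gives $v(x,1)\le v(y,3R)\le Cv(y,R)\le C\mu(M\setminus B(x,R))$, and the last term would tend to $0$ as $R\to\infty$ if $\mu(M)$ were finite.

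\medskip

\noindent The operator $\ddd$ is essentially self-adjoint on $\mathcal C_0^\infty(\tm)$, see \cite{Ch}. We write $A=\ddd^{\frac12}$ and
\[
\fa(\oo,\eta)=\int_M\big(\langle\nabla\oo,\nabla\eta\rangle+\langle(R_+-R_-)\oo,\eta\rangle\big)d\mu.
\]
Kato's inequality $\big|d|\eta|\big|\le|\nabla\eta|$ and (\ref{SC}) give
\begin{equation}\label{kato}
(1-\epsilon)\big\|d|\eta|\big\|_2^2\le(1-\epsilon)\|\nabla\eta\|_2^2\le\fa(\eta,\eta)
\end{equation}
for $\eta\in\mathcal C_0^\infty(\tm)$. By mollification, (\ref{kato}) holds for all Lipschitz forms with compact support.

\medskip

\noindent From now on, $P$ denotes any one of $d$, $d^*$ and $\nabla$. On $\mathcal C_0^\infty(\tm)$, which is a core for $A$, we have $\fa(\eta,\eta)=\|A\eta\|_2^2=\|d\eta\|_2^2+\|d^*\eta\|_2^2$. Hence $\|P\eta\|_2\le(1-\epsilon)^{-\frac12}\|A\eta\|_2$ on the domain $\mathcal D(A)$. In particular, a form in the kernel of $A$ is parallel, and so it is zero because $\mu(M)=\infty$. Thus $A$ has dense range, and the Riesz transform $T=P(\ddd)^{-\frac12}$ is the bounded operator on $L^2$ determined by
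\begin{equation}\label{TA}
TA\eta=P\eta,\quad\forall\eta\in\mathcal D(A).
\end{equation}

\medskip

\noindent On every complete manifold, waves propagate at speed at most one (\cite{Ch}; see also \cite{Si}): for $\eta\in\mathcal C_0^\infty(\tm)$ and $t\in\mathbb R$,
\begin{equation}\label{FS}
\supp\,\cos(tA)\eta\subset\{x:\rho(x,\supp\eta)\le|t|\}.
\end{equation}
We recall the reason. The operator $\mathsf D=d+d^*$ on forms of all degrees is self-adjoint, $\cos(tA)\eta=\cos(t\mathsf D)\eta$, and the commutator of $\mathsf D$ with a function $h$ has pointwise norm $|dh|$. If $\psi$ is bounded and $1$-Lipschitz and $\alpha>0$, differentiation in $t$ therefore gives $\|e^{\alpha\psi}e^{it\mathsf D}\eta\|_2\le e^{\alpha|t|}\|e^{\alpha\psi}\eta\|_2$. Take $\psi=\min(\rho(\cdot,\supp\eta),|t|+1)$ and let $\alpha\to\infty$.

\medskip

\noindent Finally, let $\mathcal Mu(x)=\sup_{B\ni x}\|u\|_{1,B}$ be the uncentered maximal function. It is lower semicontinuous. Under (\ref{D}), it satisfies $|u|\le\mathcal Mu$ almost everywhere and $\mu(\{\mathcal Mu>\lambda\})\le C\lambda^{-1}\|u\|_1$, see \cite{CW}.

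\section{Local $L^q$ estimates on forms}\label{s3}

In this section we assume (\ref{D}), (\ref{G}) and (\ref{SC}), and prove the following estimate.

\begin{thm}\label{local}
Let $2<q<p_0$. There are an integer $m\ge1$ and a constant $C$ such that
\[
\|\oo\|_{q,B}\le C\sum_{j=0}^m\|(r^2\ddd)^j\oo\|_{2,2^mB}
\]
for every ball $B$ of radius $r$ and every $1$-form $\oo$ which is smooth near the closure of $2^mB$.
\end{thm}

\noindent We factor $p_0=\kappa_0p_1$, where $\kappa_0=\frac D{D-2}$ (or $+\infty$ if $D\le2$) and $p_1=\frac2{1-\sqrt{1-\epsilon}}\in(2,+\infty]$. The factor $\kappa_0$ comes from a known Sobolev inequality for functions (compare \cite{AO} and \cite[Lemma 3.4]{Ma}), whose proof we include.

\begin{lem}\label{sobolev}
Let $1<\kappa<\kappa_0$. For every ball $B$ of radius $r$ and every compactly supported Lipschitz function $w$,
\[
\|w\|_{2\kappa,B}^2\le\frac C{\mu(B)}\big(\|w\|_2^2+r^2\|dw\|_2^2\big).
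\]
\end{lem}

\begin{proof}
Put $u=(I+r^2\Delta)^{\frac12}w$, so that $\|u\|_2^2=\|w\|_2^2+r^2\|dw\|_2^2$. For $y\in B$ and $t>0$, the Cauchy-Schwarz inequality, (\ref{G}) and (\ref{D}) give
\[
|e^{-tr^2\Delta}u(y)|^2\le p_{2tr^2}(y,y)\|u\|_2^2\le C(1+t^{-1})^{\frac D2}\mu(B)^{-1}\|u\|_2^2.
\]
Since also $\|e^{-tr^2\Delta}u\|_2\le\|u\|_2$, H\"older's inequality yields
\[
\|e^{-tr^2\Delta}u\|_{2\kappa,B}\le C(1+t^{-1})^\gamma\mu(B)^{-\frac12}\|u\|_2,\qquad\gamma=\frac D4\Big(1-\frac1\kappa\Big)<\frac12.
\]
Insert this in $w=\pi^{-\frac12}\int_0^\infty e^{-t}e^{-tr^2\Delta}u\,\frac{dt}{\sqrt t}$. The resulting integral converges because $\gamma<\frac12$.
\end{proof}

\noindent The factor $p_1$ comes from one integration by parts.

\begin{lem}\label{step}
Let $1<\kappa<\kappa_0$ and $2\le s<p_1$. For every ball $B$ of radius $r$ and every $1$-form $\oo$ which is smooth near the closure of $2B$,
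\[
\|\oo\|_{\kappa s,B}\le C\big(\|\oo\|_{s,2B}+\|r^2\ddd\oo\|_{s,2B}\big).
\]
\end{lem}

\begin{proof}
Let $\phi:M\to[0,1]$ be $r^{-1}$-Lipschitz, equal to $1$ on $B$ and to $0$ outside $2B$. Put
\[
b=\phi|\oo|^{\frac s2-1},\qquad w=|b\oo|=\phi|\oo|^{\frac s2},\qquad\beta=\Big(1-\frac2s\Big)dw+\frac2s|\oo|^{\frac s2}d\phi.
\]
Since $s\ge2$, the forms $b\oo$ and $b^2\oo$ and the function $w$ are Lipschitz with compact support. Almost everywhere on $\{\oo\ne0\}$, the Leibniz rule gives $|\oo|\,db=\beta$ and
\[
|\nabla(b\oo)|^2=b^2|\nabla\oo|^2+2b\langle\nabla\oo,db\otimes\oo\rangle+|\oo|^2|db|^2=\langle\nabla\oo,\nabla(b^2\oo)\rangle+|\beta|^2.
\]
Almost everywhere on $\{\oo=0\}$, the first and last members are both zero, since the derivative of a Lipschitz section vanishes almost everywhere on its zero set. The curvature terms in $\fa(b\oo,b\oo)$ and $\fa(\oo,b^2\oo)$ are equal. So (\ref{kato}) and Bochner's formula give
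\begin{equation}\label{energy}
(1-\epsilon)\|dw\|_2^2\le\fa(b\oo,b\oo)=(\ddd\oo,b^2\oo)+\|\beta\|_2^2.
\end{equation}
Let $J=r^{-2}\int_{2B}(|\oo|^s+|r^2\ddd\oo|^s)\,d\mu$. Young's inequality gives $|(\ddd\oo,b^2\oo)|\le J$, and we have $\|\beta\|_2\le(1-\frac2s)\|dw\|_2+J^{\frac12}$. Taking square roots in (\ref{energy}), we obtain
\[
\Big(\sqrt{1-\epsilon}-1+\frac2s\Big)\|dw\|_2\le2J^{\frac12}.
\]
The coefficient on the left is positive exactly when $s<p_1$. Since $\|w\|_2^2\le r^2J$, Lemma \ref{sobolev} gives $\|\oo\|_{\kappa s,B}^s=\|w\|_{2\kappa,B}^2\le Cr^2J/\mu(B)$. We conclude by (\ref{D}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
As $q<\kappa_0p_1$, we can choose $\kappa\in(1,\kappa_0)$ with $q/\kappa<p_1$. Put $s_i=\max(2,q\kappa^{-i})$ and choose $m$ with $s_m=2$. Then $s_0=q$, and for $1\le i\le m$ we have $2\le s_i<p_1$ and $s_{i-1}\le\kappa s_i$. Lemma \ref{step}, applied on $2^{i-1}B$ to the forms $(r^2\ddd)^j\oo$, gives
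\[
\sum_{j=0}^{i-1}\|(r^2\ddd)^j\oo\|_{s_{i-1},2^{i-1}B}\le C\sum_{j=0}^i\|(r^2\ddd)^j\oo\|_{s_i,2^iB}.
\]
Chaining these $m$ inequalities proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

For a non-empty open set $\Omega\ne M$, we write $\delta(x)=\rho(x,M\setminus\Omega)$. We begin with the weighted inequality. Its proof uses only (\ref{TA}) and (\ref{FS}).

\begin{prop}\label{weighted}
Let $F\in L^2$ vanish on $\Omega$, and let $\oo=T^*F$. Then $\oo$ is smooth in $\Omega$, and for every integer $j\ge0$,
\[
\int_\Omega\delta^{4j}|\ddd^j\oo|^2d\mu\le C_j\|\oo\|_2^2,
\]
where $C_j$ depends only on $j$.
\end{prop}

\begin{proof}
Fix an even real function $\sigma\in\mathcal C_0^\infty((-1,1))$ with $\sigma(0)=\frac1\pi$, and put
\[
\theta(\xi)=\int_{\mathbb R}\sigma(t)\cos(t\xi)\,dt,\qquad\varphi(\xi)=\int_\xi^\infty\theta(s)\,ds.
\]
Then $\theta$ is an even Schwartz function, $\varphi$ decays rapidly at $+\infty$, and $\varphi(0)=1$ by Fourier inversion. Hence $1-\varphi(r\xi)=\xi\int_0^r\theta(s\xi)\,ds$.

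Let $r>0$, and let $\eta\in\mathcal C_0^\infty(\tm)$ be supported in $\{\delta>r\}$. The form $\zeta=\int_0^r\theta(sA)\eta\,ds$ belongs to $\mathcal D(A)$ and satisfies $A\zeta=\eta-\varphi(rA)\eta$. By (\ref{FS}), it is supported within distance $r$ of $\supp\eta$, hence in $\Omega$. The same is true of $P\zeta$, because $P$ is a differential operator. By (\ref{TA}),
\[
(\oo-\varphi(rA)\oo,\eta)=(T^*F,A\zeta)=(F,P\zeta)=0.
\]
We have shown that
\begin{equation}\label{identity}
\oo=\varphi(rA)\oo\quad\text{on }\{\delta>r\},\qquad\forall r>0.
\end{equation}
The form $\varphi(rA)\oo$ lies in the domain of every power of $\ddd$, so it is smooth by elliptic regularity. Thus $\oo$ is smooth in $\Omega$.

The case $j=0$ of the inequality is trivial. For $j\ge1$, we use in turn Fubini's theorem, (\ref{identity}) and the spectral theorem:
\begin{align*}
\frac1{4j}\int_\Omega\delta^{4j}|\ddd^j\oo|^2d\mu
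&=\int_0^\infty\int_{\{\delta>r\}}|(r^2\ddd)^j\oo|^2d\mu\,\frac{dr}r\\
&\le\int_0^\infty\|(rA)^{2j}\varphi(rA)\oo\|_2^2\,\frac{dr}r
=\|\oo\|_2^2\int_0^\infty\xi^{4j-1}\varphi(\xi)^2d\xi.
\end{align*}
The last integral is finite.
\end{proof}

\noindent The next lemma takes the place of a Whitney covering.

\begin{lem}\label{average}
Assume (\ref{D}) and let $0<c\le\frac12$. For every measurable function $G\ge0$ on $\Omega$,
\[
C^{-1}\int_\Omega G\,d\mu\le\int_\Omega\|G\|_{1,B(x,c\delta(x))}\,d\mu(x)\le C\int_\Omega G\,d\mu.
\]
\end{lem}

\begin{proof}
For $y\in\Omega$, let $E_y=\{x\in\Omega:\rho(x,y)<c\delta(x)\}$. By Fubini's theorem, the middle term equals
\[
\int_\Omega G(y)\int_{E_y}\frac{d\mu(x)}{v(x,c\delta(x))}\,d\mu(y).
\]
Since $\delta$ is $1$-Lipschitz, we have $\frac12\delta(y)\le\delta(x)\le2\delta(y)$ for $x\in E_y$, and $B(y,\frac c2\delta(y))\subset E_y\subset B(y,2c\delta(y))$. By (\ref{D}), both $\mu(E_y)$ and $v(x,c\delta(x))$, for $x\in E_y$, are comparable to $v(y,c\delta(y))$. So the inner integral is comparable to $1$.
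\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operator $T$ is bounded on $L^2$. By the Marcinkiewicz interpolation theorem, it suffices to show that it is of weak type $(p,p)$ for each $p\in(p_0',2)$. Fix such a $p$, put $q=p'\in(2,p_0)$, and take $m$ from Theorem \ref{local}. Let $f\in L^p(\tm)\cap L^2(\tm)$ and $\lambda>0$. The set
\[
\Omega=\{\mathcal M(|f|^p)>\lambda^p\}
\]
is open and satisfies $\mu(\Omega)\le C\lambda^{-p}\|f\|_p^p$. In particular $\Omega\ne M$. Since $|f|\le\lambda$ almost everywhere outside $\Omega$,
\begin{equation}\label{good}
\|T(\chi_{M\setminus\Omega}f)\|_2^2\le C\lambda^{2-p}\|f\|_p^p.
\end{equation}
We claim that
\begin{equation}\label{bad}
\|T(\chi_\Omega f)\|_{L^2(M\setminus\Omega)}\le C\lambda\,\mu(\Omega)^{\frac12}.
\end{equation}
Granting this, Chebyshev's inequality and (\ref{good}) give the weak type estimate
\[
\mu(\{|Tf|>\lambda\})\le\mu(\Omega)+\lambda^{-2}\|Tf\|_{L^2(M\setminus\Omega)}^2\le C\lambda^{-p}\|f\|_p^p.
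\]

To prove (\ref{bad}), we may assume that $\Omega$ is not empty. Let $F$ vanish on $\Omega$, with $\|F\|_2=1$. Put $\oo=T^*F$ and $G=\sum_{j=0}^m\delta^{4j}|\ddd^j\oo|^2$ on $\Omega$. By Proposition \ref{weighted}, $\int_\Omega G\,d\mu\le C$.

For $x\in\Omega$, let $B_x=B(x,2^{-m-1}\delta(x))$. The ball $B(x,2\delta(x))$ meets $M\setminus\Omega$, so $\|f\|_{p,B(x,2\delta(x))}\le\lambda$. By (\ref{D}),
\[
\|f\|_{p,B_x}\le C\lambda.
\]
The ball $2^mB_x=B(x,\frac12\delta(x))$ has its closure in $\Omega$, and on this ball $\delta$ is larger than the radius of $B_x$. So Theorem \ref{local} gives
\[
\|\oo\|_{q,B_x}\le C\|G\|_{1,2^mB_x}^{\frac12}.
\]
We now apply Lemma \ref{average} with $c=2^{-m-1}$ and H\"older's inequality, then these two bounds, and finally the Cauchy-Schwarz inequality and Lemma \ref{average} with $c=\frac12$:
\begin{align*}
|(T(\chi_\Omega f),F)|\le\int_\Omega|f||\oo|\,d\mu
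&\le C\int_\Omega\|f\|_{p,B_x}\|\oo\|_{q,B_x}\,d\mu(x)\\
&\le C\lambda\int_\Omega\|G\|_{1,2^mB_x}^{\frac12}\,d\mu(x)\\
&\le C\lambda\,\mu(\Omega)^{\frac12}\Big(\int_\Omega G\,d\mu\Big)^{\frac12}\le C\lambda\,\mu(\Omega)^{\frac12}.
\end{align*}
Taking the supremum over $F$ gives (\ref{bad}). The choices $P=d^*$ and $P=d$ are the two assertions of the theorem.
\end{proof}

\begin{rem}\label{degrees}
The hypothesis (\ref{SC}) was used only through (\ref{kato}), and the curvature term only as a field of symmetric endomorphisms. The proof therefore applies unchanged to $k$-forms, provided that $(1-\epsilon)\|\nabla\eta\|_2^2\le\|d\eta\|_2^2+\|d^*\eta\|_2^2$ for all $\eta\in\mathcal C_0^\infty(\Lambda^kT^*M)$. For $k=0$ this holds with $\epsilon=0$, which gives the range $1<p\le2$ in Corollary \ref{cor}.
\end{rem}

\end{document}
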